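# Sharp dimension bounds for limits of closed geodesics with linearly many self-intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenzhen and Souto bounded the Hausdorff dimension of the set of limits of closed geodesics whose self-intersection number is sublinear in their length. We determine this dimension in the linear case, answering their question, and show that it always exceeds 5/2. On a surface of genus $g$ and systole $s$, the codimension lies asymptotically between $s/(12g^2)$ and $s/(\pi^2g)$. Both constants are optimal, and random surfaces realize the second. The largest codimension in genus $g$ has order $\log g/g$.

## 1. Introduction

Let $\Sigma=\Gamma\backslash\mathbb H^2$ be a closed oriented hyperbolic surface of genus $g$, area $V=4\pi(g-1)$ and systole $s$. Write $\mathcal M_g$ for the moduli space. For nondecreasing $f:\mathbb R_+\to\mathbb R_+$, put
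$$X_f=\bigcap_{T>0}\overline{\bigcup\{\gamma:\ \ell(\gamma)\ge T,\ i(\gamma,\gamma)\le f(\ell(\gamma))\}}\subset PT\Sigma,$$
where $\gamma$ ranges over primitive closed geodesics.

For a simple closed geodesic $\eta$, cut $\Sigma$ along $\eta$ and attach two funnels. Call the resulting, possibly disconnected, surface $S_\eta$. Let $\delta_\eta$ be the largest Hausdorff dimension of the limit set of a component of $S_\eta$, and set
$$h_*=\sup_\eta\delta_\eta,\qquad D=D(\Sigma)=1+2h_*.$$

### Previous results

For bounded $f$, the set $X_f$ has dimension 1, by Birman and Series [BiS]. Lenzhen and Souto [LS] proved that $X_f=PT\Sigma$ when $\limsup f(t)/t=\infty$. For unbounded $f=o(t)$, they proved that $X_f$ is a set $\mathbb X$ independent of $f$, and that
$$c\,\frac{s^2}{g^2}\le 3-\dim_H\mathbb X\le C\,\frac sg. \tag{1}$$
For $m_g=\min_{\mathcal M_g}\dim_H\mathbb X$ they deduced
$$c\,\frac{\log^2g}{g^2}\le 3-m_g\le C\,\frac{\log g}{g}. \tag{2}$$

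They left the linear case open. Let $X^\tau$ be the set $X_f$ for $f(t)=\tau t$, with $X^0=\mathbb X$ and $X^\infty=PT\Sigma$. They asked whether $\tau\mapsto\dim_HX^\tau$ is continuous on $[0,\infty]$ and, if not, what its discontinuities and image are.

Basmajian and Parlier [BP] recently studied $h_*$ as the largest entropy of a proper subsurface. They showed that it is attained, and bounded $1-h_*$ below in terms of genus and systole using strip maps. They also observed, using [LS], that $1-h_*$ is half the codimension of the set of complete non-filling geodesics. Accordingly, we do not claim the identity $\dim_H\mathbb X=D$ as new.

Two related spectral results should be mentioned. For fixed topology, small eigenvalues are comparable to lengths of separating curve systems [DPRS, Bu]. Wu and Xue [WX] bounded the first eigenvalue $\lambda_1$ of a closed surface below by a constant times $g^{-2}$ times the length of the shortest separating system.

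### New results

**Theorem 1.** If $f$ is nondecreasing and unbounded, and $f(t)=O(t)$, then the Hausdorff and box dimensions of $X_f$ both equal $D(\Sigma)$. Moreover,
$$5/2<D(\Sigma)<3.$$
In particular, $\tau\mapsto\dim_HX^\tau$ is constant on $[0,\infty)$, is discontinuous at $\infty$, and has image $\{D,3\}$.

By the results quoted above, neither growth hypothesis on $f$ can be weakened. The next theorem replaces (1).

**Theorem 2.**

(a) As $g\to\infty$, uniformly on $\mathcal M_g$,
$$(1-o(1))\frac{s}{12g^2}\le 3-D\le(1+o(1))\frac{s}{\pi^2g}.$$
Both constants are optimal:
$$\inf_{\mathcal M_g}\frac{3-D}{s}\sim\frac1{12g^2},\qquad \sup_{\mathcal M_g}\frac{3-D}{s}\sim\frac1{\pi^2g}.$$

(b) There is an absolute constant $c>0$ such that every $\Sigma$ satisfies
$$3-D\ge c\,\frac{s\,e^{s/2}}{g^2}.$$

Part (b) improves the lower bound in (1) by the factor $e^{s/2}/s$, which diverges both as $s\to0$ and as $s\to\infty$. We do not claim that the exponent $s/2$ is optimal.

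Call $\Sigma$ *$r$-cyclic* if, for each $x\in\mathbb H^2$, the elements of $\Gamma$ moving $x$ by at most $r$ generate a cyclic, possibly trivial, group. This holds, for example, when $s>r$.

**Theorem 3.** For all $\kappa,\varepsilon>0$ there is $r$ such that, if $g\ge r$, $\lambda_1(\Sigma)\ge\kappa$ and $\Sigma$ is $r$-cyclic, then
$$\left|\frac{\pi^2g\,(3-D)}{s}-1\right|\le\varepsilon.$$
For Weil–Petersson random surfaces and every $x>0$,
$$\lim_{g\to\infty}\mathbb P\big(\pi^2g\,(3-D)>x\big)=\exp\left(-\int_0^x\frac{\cosh t-1}{t}\,dt\right).$$

Finally, we close the gap in (2).

**Theorem 4.** There is $c>0$ such that, for all large $g$,
$$c\,\frac{\log g}{g}\le3-m_g\le\Big(\frac2{\pi^2}+o(1)\Big)\frac{\log g}{g}.$$

Since $3-D=2(1-h_*)$, Theorems 2–4 also describe the entropy gap of [BP].

## 2. Preliminaries

The letters $c,C$ denote positive absolute constants which may change from line to line. Comparing the area of an embedded disc with $V$ gives
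$$s\le2\log(4g-2). \tag{3}$$
Each component of $S_\eta$ covers $\Sigma$, so its injectivity radius is at least $s/2$.

Let $\hat\eta\subset PT\Sigma$ be the union of the geodesics that do not cross $\eta$ transversally. By [LS, Lemmas 2.3 and 3.2], for nondecreasing unbounded $f$,
$$\hat\eta\subset X_f,\qquad \dim_H\hat\eta=1+2\delta_\eta. \tag{4}$$

Let $\lambda_\eta$ be the bottom of the spectrum of $S_\eta$. By Patterson and Sullivan [Pa, Su], it equals $\delta_\eta(1-\delta_\eta)$ if $\delta_\eta>1/2$, and $1/4$ otherwise. In the first case it has an $L^2$ eigenfunction $u$ that is positive on one component, zero on any other, and tends to zero at infinity. We normalize $\|u\|_2=1$. The formula for $\lambda_\eta$ gives
$$3-D\ge2\inf_\eta\lambda_\eta,\qquad 3-D\le1-\sqrt{1-4\lambda_\eta}\quad\text{if }\lambda_\eta<\tfrac14. \tag{5}$$

We will use the inequality
$$\int_0^\infty\psi^2J\,dt\le4\int_0^\infty\psi'^2J\,dt,\qquad J=\cosh t\ \text{ or }\ J=\sinh t. \tag{6}$$
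It holds whenever both sides are finite, with no condition at $0$. To prove it, we may assume that $\psi$ vanishes for large $t$. For $J=\cosh t$, the substitution $\xi=\psi\sqrt J$ gives
$$\int\psi'^2J=\int\xi'^2+\tfrac14\int(1+J^{-2})\xi^2.$$
For $J=\sinh t$, use $\int\psi^2J\le\int\psi^2J'=-2\int\psi\psi'J$ and Cauchy–Schwarz.

Let $m$ be Liouville measure on the unit tangent bundle, normalized to project to area. Write $x_t$ for the position at time $t$ of the geodesic with a given initial vector. *Crofton's formula* says that, for a curve of length $l$, the $m$-integral of the number of crossings from a specified side during $[0,R]$ is $lR/\pi$.

## 3. The dimension of $X_f$

Let $K$ be the preimage of $X_f$ in $T^1\Sigma$. It is compact, is invariant under the geodesic flow $\phi_t$, and has the same dimensions as $X_f$. The following lemma adds recurrence to the argument of [LS, Proposition 2.1].

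**Lemma 5.** Suppose $f(t)=O(t)$. The geodesic $\alpha$ of any recurrent vector $v\in K$ is simple or lies in some $\hat\eta$.

*Proof.* Write $v=\lim v_n$, where $v_n$ is tangent to a primitive closed geodesic $\gamma_n$ of length $\ell_n\to\infty$, and $i(\gamma_n,\gamma_n)\le\tau\ell_n$ for a fixed $\tau$. Geodesic currents of unit length form a compact set, and the intersection form is continuous [Bo]. So along a subsequence $\gamma_n/\ell_n\to\mu\ne0$, with $i(\mu,\mu)=0$. Thus $\mu$ is a measured lamination.

Suppose that $\alpha$ crosses $\operatorname{supp}\mu$ transversally. We may assume this happens at time $0$. Choose a neighbourhood $\tilde U$ of a lift of $v$, and an open set $W$ of geodesics of $\mathbb H^2$ with $\mu(W)>0$, so that the segment of length 2 centred at any vector of $\tilde U$ crosses every geodesic of $W$. For large $n$, at least $\mu(W)\ell_n/2$ lifts of $\gamma_n$ belong to $W$.

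Let $U$ be the projection of $\tilde U$, and fix $k$. By recurrence there are times $t_1,\dots,t_k$, pairwise more than 2 apart, with $\phi_{t_j}v\in U$. For large $n$ we also have $\phi_{t_j}v_n\in U$, and the $k$ parameter intervals of length 2 about these times are disjoint modulo $\ell_n$. Each interval carries at least $\mu(W)\ell_n/2$ crossings with $\gamma_n$. Each self-intersection is counted at most twice, so
$$k\,\mu(W)\ell_n/2\le2\,i(\gamma_n,\gamma_n)\le2\tau\ell_n.$$
This is impossible for large $k$. Hence $\alpha$ does not cross $\operatorname{supp}\mu$.

If $\operatorname{supp}\mu$ has a closed leaf, we are done. Otherwise each complementary region is either an ideal polygon or a compact core with crowns attached along simple closed geodesics [CB, Chapter 4]. If $\alpha$ is a leaf or lies in an ideal polygon, it is simple.

In the remaining case, let $\eta$ bound a crown of the region containing $\alpha$. A geodesic in this region that enters the crown through $\eta$ never leaves it, by convexity of the distance to $\eta$ in the annular cover. So $\alpha$ crosses $\eta$ at most twice. By recurrence, it does not cross $\eta$ at all. ∎

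*Proof of the dimension formula in Theorem 1.* By (4), $\dim_HK\ge D$.

Let $\nu$ be an ergodic invariant probability measure on $K$. Almost every vector is recurrent. By Lemma 5, $\nu$ is therefore carried by a countable union of compact invariant sets: the set of simple geodesics and the preimages of the sets $\hat\eta$. By ergodicity it is carried by one of them. Each has Hausdorff dimension at most $D$, by [BiS] and (4).

The entropy of $\nu$ satisfies $1+2h(\nu)\le\dim_H\operatorname{supp}\nu$ [Fa, Theorem 4.1]. The variational principle now gives $1+2h_{\rm top}(K)\le D$.

It remains to recall why $\overline{\dim}_BK\le1+2h_{\rm top}(K)$. Identify $T^1\Sigma$ with $\Gamma\backslash\mathrm{PSL}_2\mathbb R$ and fix a small $\epsilon$. The set $K$ is covered by at most $e^{2T(h_{\rm top}(K)+o(1))}$ sets of the form
$$\{w:\ d(\phi_tv,\phi_tw)\le\epsilon\text{ for }|t|\le T\}.$$
The flow multiplies off-diagonal matrix entries by $e^{\pm t}$. So each such $w$ equals $vb$, where $b$ is near the identity and has off-diagonal entries $O(e^{-T})$. Each of these sets is thus covered by $O(e^T)$ balls of radius $e^{-T}$, which gives the bound. ∎

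The inequalities $D>5/2$ and $D<3$ are proved in Sections 4 and 5.

## 4. Upper bounds for $3-D$

**Lemma 6.** Let $\eta$ be a shortest closed geodesic and put $Y=V/(2s)$. Let $F\ge0$ be a nonzero, nondecreasing Lipschitz function on $\mathbb R$, constant on $[Y,\infty)$. If the integrals below are finite, then
$$\lambda_\eta\le\frac{\int_{-\infty}^Y(1+y^2)F'(y)^2\,dy}{\int_{-\infty}^YF(y)^2\,dy}.$$

*Proof.* Let $t$ be the signed distance to the boundary of the convex core of $S_\eta$, positive inside the core. Put $y=\sinh t$, so that $|\nabla y|^2=1+y^2$ almost everywhere.

The normal exponential map of the boundary has Jacobian $\cosh t$. It covers the core and parametrizes the funnels bijectively. Hence the image of area under $y$ is $2s\,p(y)\,dy$, where $0\le p\le1$, $p=1$ for $y<0$, and $\int_0^\infty p=Y$. Since $F$ is nondecreasing, $\int_0^\infty F^2p\ge\int_0^YF^2$. Now take the Rayleigh quotient of $F\circ y$. ∎

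*The upper bound in Theorem 2(a).* By (3), $Y\to\infty$ uniformly as $g\to\infty$. Take
$$F(y)=\tfrac12+\tfrac1\pi\arctan\min(y,Y).$$
The numerator is at most $1/\pi$, and the denominator is $(1+o(1))Y$. By (5),
$$3-D\le(1+o(1))\frac{4s}{\pi V}=(1+o(1))\frac{s}{\pi^2g}. \tag{7}$$

*The bound $D>5/2$.* We always have $Y>2.05$. For $g\ge3$ this follows from (3). For $g=2$ it follows from Jenni's bound $s\le2\operatorname{arccosh}(1+\sqrt2)<3.06$ [Je].

Take $F=(1-y)^{-3/4}$ for $y\le0$, and $F=1+\frac14\min(y,1)$ for $y\ge0$. The numerator and denominator are
$$\frac{33}{40}+\frac1{12}<0.91,\qquad 2+\frac{61}{48}+\frac{25}{16}(Y-1)>4.9.$$
Thus $\lambda_\eta<3/16$, and (5) gives $3-D<1/2$.

## 5. Lower bounds for $3-D$

### 5.1 An isoperimetric inequality

The key observation is that a domain with short boundary has area close to a multiple of $2\pi$. The parity of that multiple constrains the number of essential boundary curves.

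**Lemma 7.** Let $S$ be a component of $S_\eta$. Let $A\subset S$ be a compact smooth subsurface with area $v$ and boundary length $\ell$. Then $\ell\ge v-V$. Moreover, either $\ell\ge v$, or there is $k\in\mathbb Z$ such that
$$\ell^2\ge(v-2\pi k)^2+s_k^2,\qquad s_k=\begin{cases}s,&k\text{ odd},\\2s,&k\text{ even}.\end{cases}$$

*Proof.* In Fermi coordinates about a closed geodesic, the metric is $dt^2+\cosh^2t\,d\theta^2$. The form $\omega=\sinh t\,d\theta$ is a primitive of the area form and has norm at most 1. Use $\omega$ on the funnels and extend it continuously by zero on the core. Stokes' theorem gives $\ell\ge v-V$.

Let $c_i$ be the oriented components of $\partial A$.

If $c_i$ is contractible, it lifts to $\mathbb H^2$. There the area form has the primitive $(\cosh r-1)\,d\theta$ in polar coordinates, which also has norm at most 1. So $c_i$ bounds a 2-chain $C_i$ whose signed area $a_i$ satisfies $|a_i|\le\ell(c_i)$. Put $l_i=0$ in this case.

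If $c_i$ is essential, let $c_i^*$ be its geodesic representative, of length $l_i\ge s$. In the annular cover, $c_i-c_i^*$ bounds a chain $C_i$ of signed area $a_i=\int_{c_i}\sinh t\,d\theta$. Also $l_i=|\int_{c_i}d\theta|$. The triangle inequality in $\mathbb R^2$ gives
$$\sqrt{a_i^2+l_i^2}\le\int_{c_i}\cosh t\,|d\theta|\le\ell(c_i).$$
Summing over all components, we obtain
$$\ell^2\ge\Big(\sum a_i\Big)^2+\Big(\sum l_i\Big)^2. \tag{8}$$

Project the chains $C_i$ to $S$. The chain $A-\sum C_i$ has boundary $\sum c_i^*$. The geodesics $c_i^*$ are simple and, as sets, pairwise disjoint or equal. On each piece $Z$ obtained by cutting $S$ along them, the chain has a constant local degree $d_Z\in\mathbb Z$. This degree is zero if $Z$ is noncompact. By Gauss–Bonnet,
$$v-\sum a_i=2\pi k,\qquad k=\sum_Zd_Z|\chi(Z)|.$$

Let $n$ be the number of essential $c_i$. If $n=0$, then $k=0$, and (8) gives $\ell\ge v$.

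Suppose $n\ge1$. For compact $Z$, the number $|\chi(Z)|$ has the same parity as the number of boundary circles of $Z$. So modulo 2, $k$ is the sum of the jumps of the degree across the distinct geodesics. Up to sign, each jump is the coefficient of that geodesic in $\sum c_i^*$. Hence $k\equiv n\pmod 2$. It follows that $\sum l_i\ge ns\ge s_k$, and (8) completes the proof. ∎

### 5.2 Reduction to one dimension

We use rearrangement and weighted Hardy inequalities, in the manner of Maz'ya [Ma]. Suppose $\lambda=\lambda_\eta<1/4$, and work on the component $S$ where $u>0$.

The function $u$ is analytic, nonconstant and tends to zero at infinity. Its level sets therefore have zero area, and its critical values can accumulate only at $0$. Define $U$ on $(0,\infty)$ by $\operatorname{area}\{u>U(v)\}=v$. Then $U$ is continuous, decreasing and piecewise $C^1$, and it tends to $0$.

Call $v$ *regular* if $U(v)$ is a regular value of $u$. For regular $v$, let $\ell(v)$ be the length of $\{u=U(v)\}$. Lemma 7 applies to $\ell(v)$.

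**Lemma 8.** Suppose that $\alpha,\beta,b\ge0$ and
$$\int_v^\infty\ell(x)^{-2}dx\le\frac\alpha v+\beta\,(b-v)_+\qquad\text{for all }v>0.$$
Then $\lambda^{-1}\le4\alpha+4\beta b^2/\pi^2$.

*Proof.* We have $\int U^2=1$. The coarea formula and Cauchy–Schwarz give $\int\ell^2U'^2\le\int_S|\nabla u|^2=\lambda$. Put $\Phi(v)=\int_0^vU$. By Fubini,
$$1=\int_0^\infty|U'|\,\Phi\le\lambda^{1/2}\Big(\int_0^\infty\Phi^2\ell^{-2}\Big)^{1/2}.$$
Since $\Phi^2$ is increasing and vanishes at $0$, the hypothesis gives
$$\int_0^\infty\Phi^2\ell^{-2}\le\alpha\int_0^\infty\frac{\Phi^2}{v^2}+\beta\int_0^b\Phi^2\le4\alpha+\frac{4\beta b^2}{\pi^2}.$$
The last step uses the inequalities of Hardy and Wirtinger. ∎

### 5.3 The constant 1/12

By Lemma 7, $\ell(v)^{-2}\le v^{-2}+\Psi(v)$, where
$$\Psi(v)=\frac1{s^2+\operatorname{dist}(v,2\pi+4\pi\mathbb Z)^2}+\frac1{4s^2+\operatorname{dist}(v,4\pi\mathbb Z)^2}.$$
The function $\Psi$ has period $4\pi$, and its integral over a period is at most $\frac\pi s+\frac\pi{2s}$. So for $v\le V+1$,
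$$\int_v^{V+1}\Psi\le\frac3{8s}(V+1+4\pi-v).$$

For $x>V+1$ use $\ell(x)\ge x-V$ instead. This range contributes at most $(V+1)/v$ to $\int_v^\infty\ell^{-2}$, for every $v>0$. Lemma 8 therefore applies with $\alpha=V+2$, $\beta=3/(8s)$ and $b=4\pi(g+1)$. It gives
$$\lambda_\eta^{-1}\le16\pi g+\frac{24(g+1)^2}{s}.$$
This also holds when $\lambda_\eta=1/4$. By (5), every $\Sigma$ satisfies
$$3-D\ge\frac{s}{12(g+1)^2+8\pi gs}. \tag{9}$$
This completes the proof of Theorem 1. Together with (3), it proves the lower bound in Theorem 2(a).

*Optimality.* We use the usual graph approximation for pinched surfaces; compare [Bu]. Put $n=2g-2$. Let $e_k=1$ for odd $k$ and $e_k=2$ for even $k$.

Take pairs of pants $Q_1,\dots,Q_n$ with all cuffs of length $\epsilon$. For $k<n$, glue $Q_k$ to $Q_{k+1}$ along $e_k$ cuffs. Glue the two remaining cuffs of $Q_1$ together. Glue those of $Q_n$ together to form $\eta$. For small $\epsilon$, the collar lemma gives $s=\epsilon$.

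In $S_\eta$, consider the collars $|\sinh t|\le\epsilon^{-1/2}$ about the cuffs. For small $\epsilon$ they are disjoint, and each has area $2\sqrt\epsilon$. Outside the collars, let a test function equal $a_k$ on $Q_k$ and $a_{n+1}=0$ on the funnels. On each collar, interpolate affinely in $\arctan\sinh t$. A change of size $d$ across a collar costs energy $(1+o(1))\epsilon d^2/\pi$. Thus
$$\limsup_{\epsilon\to0}\frac{\lambda_\eta}{\epsilon}\le\frac{\sum_{k=1}^ne_k(a_k-a_{k+1})^2}{2\pi^2\sum_{k=1}^na_k^2}.$$

Put $r_k=\sum_{1\le j<k}1/e_j$, so that $r_{n+1}=3n/4$. Take $a_k=\cos\big(\pi r_k/(2r_{n+1})\big)$. As $n\to\infty$, Riemann sums give
$$\sum e_k(a_k-a_{k+1})^2\sim\frac{\pi^2}{6n},\qquad\sum a_k^2\sim\frac n2.$$
The quotient is asymptotic to $1/(24g^2)$. By (5), $\inf_{\mathcal M_g}(3-D)/s\le(1+o(1))/(12g^2)$.

### 5.4 Large systole: proof of Theorem 2(b)

By (9), we may assume that $s$ exceeds a large absolute constant. Let $W=\pi(\cosh(s/2)-1)$, which is half the area of a disc of radius $s/2$. Then $W\le V$ and $s\le V$.

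**Lemma 9.** Let $A\subset S$ be a compact smooth subsurface with area $w$ and boundary length $\ell$. If $w\le W$, then $\ell\ge w/s$. If $w\le s^3$, then $\ell\ge cw$.

*Proof.* We use the averaging method of Coulhon and Saloff-Coste [CS]. Let $M_r$ be the self-adjoint operator that averages over balls of radius $r$. Crofton's formula gives
$$w-\langle M_r1_A,1_A\rangle\le r\ell/\pi. \tag{10}$$
If $w\le W$, then $M_{s/2}1_A\le1/2$. This proves the first claim.

On $L^2(\mathbb H^2)$, the operator $M_1$ has norm $\theta<1$. Its kernel $k_x$ at a point $x$ has $L^2$ norm less than 1. So the kernel $\langle M_1^{2j-2}k_x,k_y\rangle$ of $M_1^{2j}$ is at most $\theta^{2j-2}$. This kernel vanishes when $d(x,y)>2j$. For $j=\lfloor s/5\rfloor$, the same pointwise bound therefore holds on $S$.

By Jensen's inequality for the spectral measure,
$$\left(\frac{\langle M_11_A,1_A\rangle}{w}\right)^{2j}\le\frac{\langle M_1^{2j}1_A,1_A\rangle}{w}\le\theta^{2j-2}w.$$
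For $w\le s^3$ and $s$ large, this gives $\langle M_11_A,1_A\rangle\le\frac{1+\theta}2w$. Now apply (10) with $r=1$. ∎

Put $\ell_*=\max(\ell,s)$. By Lemma 7, $\ell(v)^{-2}\le v^{-2}+\ell_*(v)^{-2}$.

Let $I\subset(0,\infty)$ be an interval of length $W$. Choose a regular $v_0\in I$ such that $\ell_*(v_0)\le2\ell_*(v)$ for all regular $v\in I$. The region between the level sets corresponding to $v_0$ and $v$ has area $|v-v_0|$. Its boundary length is at most $3\ell_*(v)$. Using $\ell_*\ge s$ and Lemma 9, we get
$$\int_I\ell_*^{-2}\le2\left(\int_0^s\frac{dw}{s^2}+\int_s^{s^3}\frac{9\,dw}{c^2w^2}+\int_{s^3}^\infty\frac{9s^2\,dw}{w^2}\right)\le\frac Cs.$$

Hence $\int_0^{2V}\ell_*^{-2}\le CV/(sW)$. For $v\ge2V$, Lemma 7 gives $\ell(v)\ge v/2$. So Lemma 8 applies with $\beta=0$ and $\alpha=4+CV^2/(sW)$.

Since $sW\le V^2$, we conclude that $\lambda_\eta\ge c\,sW/V^2$. This also holds when $\lambda_\eta=1/4$. Theorem 2(b) follows from (5). ∎

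## 6. Proof of Theorem 3

By (5) and (7), it suffices to prove that, for any prescribed $\varepsilon'>0$ and sufficiently large $r$,
$$\lambda_\eta\ge(1-\varepsilon')\frac{2s}{\pi V}\quad\text{for every }\eta. \tag{11}$$
The constant $2s/(\pi V)$ is the rate at which a random geodesic crosses a curve of length $s$. We treat all $\eta$ at once, however long, by keeping only the crossings with a well-chosen piece of $\eta$.

Fix $R\ge10$. Call $\sigma\subset\eta$ *isolated* in either of the following cases:

- $\sigma$ is an arc of length at least 1, and the closed $R$-neighbourhood of a lift of $\sigma$ to $\mathbb H^2$ embeds in $\Sigma$;
- $\sigma=\eta$, and the closed $R$-neighbourhood of $\eta$ in its annular cover embeds in $\Sigma$.

**Lemma 10.** If $\Sigma$ is $(R^2+4R)$-cyclic, then every $\eta$ contains an isolated $\sigma$ of length $l\ge(1-3/R)s$.

*Proof.* If $s\ge R^2$, take any arc of length $s-3R$. Its lifted neighbourhood has diameter less than $s$, so it embeds.

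Suppose $s<R^2$. Put $M=R^2+2R$ and fix a lift $\tilde\eta$. If some $x\in\tilde\eta$ is moved more than $M$ by every nontrivial element of $\Gamma$, take the arc of length $R^2$ centred at $x$.

Otherwise each $x\in\tilde\eta$ is moved at most $M$ by some $\gamma_x\ne1$. If $d(x,y)\le1$, then $\gamma_x$ and $\gamma_y$ both move $x$ by at most $M+2$. They thus lie in a cyclic group and share an axis. Hence all the $\gamma_x$ have a common axis, and $\tilde\eta$ stays at bounded distance from it. That axis must be $\tilde\eta$, so $\ell(\eta)\le M$.

Suppose another lift $\gamma\tilde\eta$ comes within $2R$ of a point $x\in\tilde\eta$. After multiplying $\gamma$ on the right by an element of the stabilizer of $\tilde\eta$, we have $d(x,\gamma x)\le M+2R$. Then $\gamma$ and the generator of this stabilizer lie in a cyclic group. This forces $\gamma\tilde\eta=\tilde\eta$, a contradiction. So $\sigma=\eta$ is isolated. ∎

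We now prove (11). We may assume that $\lambda=\lambda_\eta\le2s/(\pi V)$. By (3), $\lambda$ is then uniformly small for large $g$. We may also assume $\kappa\le1/4$. Constants $C_\kappa$ depend only on $\kappa$.

**Step 1: transfer to $\Sigma$.** On $S_\eta$ or on $\Sigma$, let $P_R$ be the average over circles of radius $R$ in the universal cover. Put
$$\mathcal E_R(\psi)=\langle(1-P_R)\psi,\psi\rangle=\tfrac12\int(\psi(x_0)-\psi(x_R))^2\,dm.$$
Then $\sqrt{\mathcal E_R}$ is a seminorm, and $\mathcal E_R(\psi)\le2\|\psi\|^2$.

On eigenfunctions of eigenvalue $\lambda$, the operator $P_R$ acts by the spherical function $H_\lambda(R)$. It satisfies
$$H_\lambda(0)=1,\qquad |H_\lambda|\le1,\qquad(\sinh t\,H_\lambda')'=-\lambda\sinh t\,H_\lambda.$$
Hence $|H_\lambda'|\le\lambda$, and so $\mathcal E_R(u)\le R\lambda$.

Let $N$ be the convex core of $S_\eta$. By (6), $\|u-u1_N\|^2\le4\lambda$. Therefore
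$$\mathcal E_R(u1_N)\le(\sqrt R+\sqrt8)^2\lambda.$$

Regard $u|_N$ as a function $\varphi\ge0$ on $\Sigma$. Let $E_\eta\subset T^1\Sigma$ be the set of vectors whose segment of length $R$ meets $\eta$. A geodesic that leaves $N$ never returns. So, up to a null set, the segments in $S_\eta$ with both endpoints in $N$ correspond to the complement of $E_\eta$. This gives
$$\mathcal E_R(\varphi)+\int_{E_\eta}\varphi(x_0)\varphi(x_R)\,dm=\mathcal E_R(u1_N)\le(\sqrt R+\sqrt8)^2\lambda. \tag{12}$$
Both terms on the left are nonnegative, and (12) holds for every radius.

**Step 2: $\varphi$ is nearly constant.** Write $\varphi=a+w$, with $a$ constant and $\int_\Sigma w=0$. For $\lambda'\ge\kappa$ one has $H_{\lambda'}(1)\le H_\kappa(1)<1$. So (12) with radius 1, together with $\lambda_1\ge\kappa$, gives
$$\|w\|^2\le C_\kappa\lambda,\qquad a^2V=\|\varphi\|^2-\|w\|^2\ge1-C_\kappa\lambda. \tag{13}$$

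**Step 3: crossings of $\sigma$.** Take $\sigma$ from Lemma 10. Let $E_\sigma\subset E_\eta$ consist of the vectors whose segment of length $R$ meets $\sigma$. Let $q(x)$ be the fraction of directions at $x$ that belong to $E_\sigma$.

Such a segment stays in the embedded neighbourhood of $\sigma$, so it crosses $\sigma$ at most once. By Crofton's formula,
$$\int q=\frac{2lR}\pi.$$
A convex set at distance $t$ from a point of $\mathbb H^2$ occupies a fraction at most $\frac1\pi\arcsin(1/\cosh t)\le e^{-t}$ of the directions there. If $\sigma$ is an arc, it follows that
$$\int q^2\le\int_0^\infty e^{-2t}(2l\cosh t+2\pi\sinh t)\,dt\le2l+\pi\le6l.$$
If $\sigma=\eta$, the term $2\pi\sinh t$ is absent, so the bound $6l$ still holds.

The set $E_\sigma$ is invariant under reversing segments. Therefore
$$\begin{aligned}\int_{E_\sigma}\varphi(x_0)\varphi(x_R)\,dm&=a^2\int q+2a\int qw+\int_{E_\sigma}w(x_0)w(x_R)\,dm\\&\ge a^2\Big(\int q-\int q^2\Big)-2\|w\|^2.\end{aligned}$$
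Since $\varphi\ge0$, the left side is at most the integral over $E_\eta$. Combining this with (12) and (13) gives
$$\lambda\ge(1-C_\kappa\lambda)\,\frac sV\cdot\frac{(1-3/R)(2R/\pi-6)}{(\sqrt R+\sqrt8)^2+C_\kappa}.$$
The last fraction tends to $2/\pi$ as $R\to\infty$. Choosing first $R$ and then $r$ large proves (11), and with it the first assertion of Theorem 3.

**Random surfaces.** There is $\kappa>0$ such that, with Weil–Petersson probability tending to 1, $\lambda_1\ge\kappa$ [Mi]. Also with probability tending to 1, at every point all loops of length less than $\frac14\log g$ are homotopic to powers of the shortest geodesic loop [MT]. By the first assertion, $\pi^2g(3-D)/s\to1$ in probability.

By [MP], the number of primitive closed geodesics of length at most $x$ converges in law to a Poisson variable of mean $\int_0^x(\cosh t-1)\,dt/t$. The event $s>x$ is the event that this number is zero. This gives the stated limit. ∎

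## 7. Extremal surfaces in every genus

Logarithmic systoles are known to occur in every genus [BuS, KS, Ca]. We also need a spectral gap, so we give a construction with both properties.

**Proposition 11.** There are $c,\kappa>0$ such that every sufficiently large genus $g$ admits a closed hyperbolic surface with $s\ge c\log g$ and $\lambda_1\ge\kappa$.

*Proof.* For every large prime $p$, Buser and Sarnak [BuS] construct a closed congruence surface $Z_p$ of genus $g_p=1+\nu p(p^2-1)$, where $\nu>0$ is fixed. Its systole is at least $\frac43\log g_p-C$. Selberg's theorem and the Jacquet–Langlands correspondence give $\lambda_1(Z_p)\ge3/16$; see [Be].

Given $g$, take the largest $p$ with $g_p\le g$, and put $k=g-g_p$. Gaps between consecutive primes are $O(p^{\vartheta})$ for some $\vartheta<1$ [Ho]. So $k\le g_p^{1-\epsilon}$ for a fixed $\epsilon\in(0,1)$ and all large $g$. Put $L=\frac\epsilon4\log g_p$. The systole of $Z_p$ exceeds $4L$.

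**Construction.** A maximal $2L$-separated subset of $Z_p$ has at least $cg_pe^{-2L}\ge2k$ points. Centre a geodesic segment of length $L$ at each of $2k$ of these points. The segments are at mutual distance at least $L$, and their open $L/2$-neighbourhoods are disjoint embedded discs.

Pair the segments and slit $Z_p$ along them. In each pair, glue the left bank of each slit to the right bank of the other. The two neighbourhoods become a double cover of one of them, branched over the endpoints of its slit.

The result is a connected Riemann surface $\Sigma$ with a conformal metric $\rho_0$ of curvature $-1$ away from $2k$ cone points of angle $4\pi$. By Gauss–Bonnet, its genus is $g_p+k=g$. Let $\rho$ be the smooth hyperbolic metric in the same conformal class. The Ahlfors–Schwarz lemma [Ah] gives $\rho\ge\rho_0$. Indeed, $\rho_0/\rho$ vanishes at the cone points, and the curvature equations show that it is at most 1 at its maximum.

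**Systole.** Consider a loop of $\rho_0$-length less than $L$.

If it meets a glued slit, it stays in the corresponding double cover. It projects into an open disc of radius $L/2$ centred on the slit. This disc contains at most one branch point, so its preimage consists of one or two discs.

If the loop avoids the slits, it lies in an open disc of radius $L/2$ in $Z_p$. This disc meets at most one slit, in a single interval that does not contain both endpoints. Removing the interval leaves simply connected components.

In both cases the loop is contractible. Since $\rho\ge\rho_0$, the systole of $\rho$ is at least $L$.

**Spectral gap for $\rho_0$.** Let $\psi$ be smooth on $\Sigma$, with $\rho_0$-mean zero. Let $\mathcal D$ be its Dirichlet energy, which is conformally invariant. Norms below refer to $\rho_0$. Regard $\psi$ as a function on the slit surface $Z_p$, and let $t$ be the distance to the slits.

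The $L/2$-neighbourhood of a slit is swept out by geodesic rays. Their area weights are $\cosh t$ along the sides and $\sinh t$ at the ends. Apply (6) along these rays to $(1-2t/L)_+\psi$. For $L\ge4$ this gives
$$B:=\int_{\{t<1\}}\psi^2\le32\,\mathcal D+128L^{-2}\|\psi\|^2.$$

The function $\psi_1=\min(t,1)\psi$ belongs to $H^1(Z_p)$. It satisfies $\|\psi-\psi_1\|^2\le B$ and $\|\nabla\psi_1\|^2\le2\mathcal D+2B$. If $a$ is its mean, the spectral gap of $Z_p$ gives
$$\|\psi\|^2\le\|\psi-a\|^2\le2B+\tfrac{32}3\|\nabla\psi_1\|^2\le C\mathcal D+CL^{-2}\|\psi\|^2.$$
For large $L$, it follows that $\|\psi\|^2\le C\mathcal D$.

**Spectral gap for $\rho$.** At points whose $\rho_0$-distance from the cone points is at least $1/2$, the Schwarz lemma on a disc of radius $1/2$ gives $\rho\le C\rho_0$.

The unit $\rho_0$-balls about the cone points are disjoint and are all isometric to one fixed model, with conformal coordinate $z$. On the concentric ball $\Omega$ of radius $1/2$, the Schwarz lemma bounds $dA_\rho$ by a constant times Euclidean area in $z$. The Poincaré inequality on this fixed disc, with the mean taken with respect to $dA_{\rho_0}$, then gives
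$$\int_\Omega\psi^2\,dA_\rho\le C\int_\Omega\big(\psi^2+|\nabla\psi|^2\big)\,dA_{\rho_0}.$$

Summing, we obtain $\int_\Sigma\psi^2dA_\rho\le C(\|\psi\|^2+\mathcal D)\le C\mathcal D$. Every smooth function differs from such a $\psi$ by a constant, so $\lambda_1(\Sigma,\rho)\ge1/C$. ∎

*Completion of the proofs of Theorems 2 and 4.* Theorem 3 applies to the surfaces of Proposition 11, so they satisfy $3-D\sim s/(\pi^2g)$. This proves that the constant $1/\pi^2$ in Theorem 2(a) is optimal. Since $s\ge c\log g$, it also proves the lower bound in Theorem 4. The upper bound in Theorem 4 follows from (3) and (7). ∎
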